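# Free flight expansion of lattice wavefunctions at nearly fixed cost, for any analytic dispersion relation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deuar's free flight prescription evaluates a wavefunction given on M = Nᵈ lattice points on a lattice magnified λ times in each direction. It needs O(M) memory but O(λᵈM log M) operations. Here the same output is obtained to accuracy ε with the factor λᵈ replaced by powers of p = O(log(λN/ε)), still in O(M) memory. The cost is O(M log M + Np) for λ ≤ N/p, and O(Mp^{d+1}) for larger λ. For free particles in two or more dimensions it is O(Mp), and the calculation can be done in place. The input needs no smoothness, and no part of its spectrum is discarded. The dispersion relation may be any analytic function, including nonseparable ones that produce caustics. If its Hessian is not definite and λ ≫ pN, the cost bound is an average over a sub-pixel shift of the final lattice. The error bound holds for every shift.

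## 1. Introduction

To predict a time-of-flight image, one has to follow a small cloud until it is many times larger. Its shortest wavelength does not grow with it, so a lattice that describes the whole process is enormous.

Deuar [1] removed the memory cost of this problem. His prescription returns every λ-th point, in each direction, of the calculation on the large vacuum-padded lattice. It uses only fast Fourier transforms (FFTs) of the starting size, accepts any input, and extends to any dispersion relation. However, the number of FFTs grows as the d-th power of the flight time. The largest example in [1] needed 1800 pairs of them.

Faster methods rely on the special form of the free-particle propagator. Mennemann et al. [2] sample the Green's function and use its separability, obtaining O(M^{4/3}) operations in three dimensions. In optics, the same quadratic kernel is applied in near-linear time by chirp transforms [3] or nonuniform FFTs [4]. These are quadrature rules, so their accuracy depends on how well the input is resolved.

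For the non-quadratic dispersion of the Helmholtz equation, the scalable angular spectrum method [5] and its recent refinement by Kim and Shin [3] first compensate the departure from a parabola. They cost O(M log M), but the band of wavevectors they retain shrinks as the inverse cube root of the distance ([3], Eq. (36)).

This paper shows that near-linear cost is compatible with arbitrary input, the whole band, general analytic dispersion and arbitrarily long flights. To my knowledge, no earlier algorithm has been proved to combine these properties.

The starting point is an established idea: cut the spectrum into narrow bands and treat the linear part of the phase in each band as a translation. It appears in the parabasal decomposition of Asoubar et al. [6], in sub-band dispersion compensation [7], and in the evaluation of Fourier integral operators [8]. The contribution here is an arrangement of such bands whose total cost is controlled at every flight time. It requires a treatment of the sharp band edge and, for long flights, a way to skip almost all the bands.

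Sec. 2 defines the task and Sec. 3 motivates the approach. The derivation is in Sec. 4, and the result is collected in Sec. 4.5. Examples and discussion follow in Secs. 5 and 6.

## 2. The quantity to be calculated

### 2.1. Lattice notation

Lengths are measured in starting lattice spacings. The input is an arbitrary complex array ψₙ with M = Nᵈ entries. Each n_j runs over N consecutive integers with |n_j| ≤ N/2. The magnification λ is a positive integer, and Q = λN is the side of the padded box. Write

$$\tilde\psi(\mathbf k)=\sum_{\mathbf n}\psi_{\mathbf n}e^{-i\mathbf k\cdot\mathbf n},\qquad K_P=\frac{2\pi}{P}\mathbb Z\cap[-\pi,\pi).$$

A flight of duration t with dispersion ω gives each plane wave the phase Φ(**k**) = tω(**k**). The required output is

$$\Psi(\mathbf x)=\frac1{Q^d}\sum_{\mathbf k\in K_Q^d}\tilde\psi(\mathbf k)\,e^{i\mathbf k\cdot\mathbf x-i\Phi(\mathbf k)},\qquad \mathbf x\in\mathbf a+\lambda\mathbb Z^d, \tag{1}$$

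where **a** is a real offset. The points of **a** + λℤᵈ will be called *pixels*. Since Ψ has period Q, there are M values to find. The prescription in Sec. 5.2 of [1] is an exact regrouping of (1).

### 2.2. Assumptions

The phase Φ is real on B = [−π,π]ᵈ. For some ρ > 0, it is holomorphic near the set B_ρ of complex vectors within maximum-norm distance ρ of B, and

$$\sum_{l}|\partial_j\partial_l\Phi|\le AQ\quad\text{on }B_\rho,\qquad j=1,\dots,d. \tag{2}$$

For a fixed analytic ω, this says that the final box grows at least in proportion to t, as it must to hold the cloud.

The accuracy is set by an integer p with

$$\max(d+2,\ \log_2Q)\le p\le N. \tag{3}$$

All implied constants depend only on d, A, ρ and, where it occurs, the constant c of Sec. 4.4. Arithmetic is taken to be exact. Evaluating an elementary function, Φ or ∇Φ counts as one operation.

One standard tool will be used. The chirp-z transform evaluates a Fourier sum of O(L) equally spaced terms at O(L) equally spaced arguments in O(L log L) operations [9]. In particular, this gives FFTs of every length.

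## 3. Where the effort goes

The prescription of [1] divides K_Qᵈ into λᵈ interleaved combs. Each comb spans the whole band and contributes to every pixel, so each costs a full-size FFT.

A contiguous band of width δ behaves differently. It travels as a packet, and one expects it to occupy a length of order

$$N+Q\delta+p/\delta, \tag{4}$$

apart from tails that are exponentially small in p. The three terms come from the starting size, the spread of group velocities, and the smooth cutoff of the band.

For δ ≈ 1/λ and λp ≤ N, the length (4) is O(N). Each of the O(λᵈ) packets then needs O(M/λᵈ) momentum samples and covers O(M/λᵈ) pixels.

For larger λ, the best width is δ ≈ √(p/Q). The number of packets eventually exceeds M, but each becomes smaller than the pixel spacing. Most packets then fall between pixels and need not be calculated.

These estimates are only motivation. The next section proves what is needed.

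## 4. Solving the time problem

### 4.1. Tiles and their boxes

Call a flight *moderate* if λp ≤ N, and *long* otherwise. Put

$$R=\max(N,\sqrt{pQ}),\qquad G=\lceil 2\pi Q/R\rceil,\qquad \delta=2\pi/G .$$

Thus R = N for moderate flights and R = √(pQ) for long ones. Since R ≤ Q,

$$\frac{R}{2Q}\le\delta\le\frac RQ\le1. \tag{5}$$

**Knots.** Place knots at −π + gδ for g = 0,…,G. For long flights, add the knots ±(π − 2^{−ν}δ) for 1 ≤ ν ≤ ν∗. Here ν∗ ≥ 0 is the least integer with 2^{−ν∗}δ ≤ p/Q.

Label the knots −π = κ₀ < … < κ_J = π. Neighbouring gaps differ by at most a factor of two. Let η_q be the smallest gap adjacent to κ_q. For both kinds of flight, p/(2Q) ≤ η_q ≤ δ.

**Windows.** The polynomial

$$S(u)=\sum_{l=p+1}^{2p+1}\binom{2p+1}{l}u^l(1-u)^{2p+1-l}$$

is nonnegative on [0,1], vanishes to order p+1 at zero, and obeys S(u) + S(1−u) = 1. For u ∈ [0,1] and complex ζ, the binomial theorem gives

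$$|S(u+\zeta)|\le(1+2|\zeta|)^{2p+1}\le e^{5p|\zeta|}. \tag{6}$$

On the gap [κ_q, κ_{q+1}], set u = (k − κ_q)/(κ_{q+1} − κ_q). Define w_q = S(1−u) and w_{q+1} = S(u) there, with all other windows zero.

The windows sum to one on [−π,π]. The *inner* windows, 0 < q < J, are Cᵖ functions on ℝ with support of length at most 3η_q. The two *edge* windows w₀ and w_J carry the discontinuity at the band edge.

**Box lengths.** Give the edge windows the length P₀ = P_J = Q. For inner windows, take

$$D_q=\frac{5p}{\eta_q}+2AQ\delta+\frac p\rho,\qquad P_q=N+4D_q . \tag{7}$$

For moderate flights, round P_q up to a multiple of λ. Three size estimates follow from (5).

- **(S1)** P_q = O(Q) in all cases, because η_q ≥ p/(2Q).
- **(S2)** For moderate flights, all inner windows share one length P = O(N), because p/δ ≤ 2pλ ≤ 2N and Qδ ≤ N.
- **(S3)** For long flights, P_q = O(p/η_q). For inner windows, both N and Qδ are at most R = pQ/R ≤ p/δ. For edge windows, η_q ≤ p/Q.

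**Tiles.** A tile **q** = (q₁,…,q_d) has the window w_**q**(**k**) = ∏ w_{q_j}(k_j) and the knot vector **κ** = (κ_{q₁},…,κ_{q_d}). Its box is centred on the classical displacement **v** = ∇Φ(**κ**):

$$\mathcal B_{\mathbf q}=\prod_j\left[v_j-\tfrac12P_{q_j},\ v_j+\tfrac12P_{q_j}\right).$$

The tile is propagated on the momentum lattice that belongs to this box:

$$U_{\mathbf q}(\mathbf y)=\frac1{\prod_jP_{q_j}}\sum_{\mathbf k\in\prod_jK_{P_{q_j}}}w_{\mathbf q}(\mathbf k)\,\tilde\psi(\mathbf k)\,e^{i\mathbf k\cdot\mathbf y-i\Phi(\mathbf k)}. \tag{8}$$

The approximation to (1) uses each U_**q** only inside its own box:

$$\Psi^{\rm tile}(\mathbf x)=\sum_{\mathbf q}\ \sum_{\mathbf y\in(\mathbf x+Q\mathbb Z^d)\cap\mathcal B_{\mathbf q}}U_{\mathbf q}(\mathbf y). \tag{9}$$

### 4.2. Accuracy

For an inner window, let μ_q be the length of its support divided by 2π. For an edge window, let μ_q be the fraction of K_Q that lies in its support. Then Σμ_q ≤ 3, so the products μ_**q** = ∏μ_{q_j} sum to at most 3ᵈ.

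Fix a tile, and call direction j inner if its window is inner. Define u(**y**) by replacing the normalized sum in (8) with ∫dk_j/2π in each inner direction. Measure the distance from the centre of the box by

$$r(\mathbf y)=\max_{j\ \rm inner}\frac{2|y_j-v_j|}{P_{q_j}}.$$

**Lemma 1.** If r = r(**y**) ≥ 1, then

$$|u(\mathbf y)|\le e\sqrt p\,(2r)^{-p}\,\mu_{\mathbf q}\,\|\psi\|_1 .$$

*Proof.* Let j attain the maximum, and write η, D, P for the parameters of window q_j. Hold the other components of **k** at real values in the tile, and consider

$$h(k_j)=w_{q_j}(k_j)\,e^{-i[\Phi(\mathbf k)-v_jk_j]}.$$

Put s = p/D. By (7), s ≤ δ and s ≤ ρ.

Take a real k_j in either gap of the window, and move it by a complex amount of modulus at most s. The vector **k** stays in the convex set B_ρ and within 2δ of **κ**. Hence (2) gives |∂_jΦ − v_j| ≤ 2AQδ. The bracket in h was real before the move, so its imaginary part is now at most 2AQδs in modulus. By (6), the polynomial that represents the window on this gap is at most e^{5ps/η} in modulus.

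The analytic continuation of h from the gap is therefore bounded by e^{sD} = eᵖ on the disc of radius s. Cauchy's estimate and the inequality p! ≤ e√p (p/e)ᵖ give

$$|h^{(p)}(k_j)|\le p!\,e^p s^{-p}\le e\sqrt p\,D^p .$$

The contribution of ψₙ to u contains the integral

$$\int h(k_j)\,e^{ik_j(y_j-n_j-v_j)}\,\frac{dk_j}{2\pi},\qquad |y_j-n_j-v_j|\ge\frac{rP-N}{2}\ge2rD .$$

Since h is Cᵖ with compact support, p integrations by parts bound this by e√p (2r)^{−p} μ_{q_j}. Each other direction l contributes a factor of at most μ_{q_l}. Summing over **n** gives the claim. ∎

**Lemma 2.** For every **x**,

$$|\Psi^{\rm tile}(\mathbf x)-\Psi(\mathbf x)|=O(\sqrt p\,2^{-p})\,\|\psi\|_1 .$$

*Proof.* Insert Σw_**q** = 1 into (1), and compare with (9) one tile at a time.

In an edge direction, the two expressions contain the same sum over K_Q, and the box contains exactly one translate of x_j. We may replace x_j by that translate. A tile with no inner direction therefore has no error.

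In the inner directions, apply Poisson summation. This is valid because the integrand is continuous with compact support, and u decays as in Lemma 1 with p ≥ d+2. It gives two identities:

- The tile's share of (1) is the sum of u over all translates of **x** by multiples of Q in the inner directions.
- U_**q**(**y**) is the sum of u over all translates of **y** by multiples of the P_{q_j} in the inner directions.

The terms inside the box cancel in the difference. What remains are values of u at points with r ≥ 1. These points lie on one lattice of spacing Q and on one lattice of spacings P_{q_j} for each **y** in (9). By (S1), there are O(1) such **y**.

Also by (S1), each of these lattices has O(lᵈ) points with l ≤ r < l+1. Since Σ_{l≥1} l^{d−p} ≤ π²/6, Lemma 1 bounds the error of the tile by O(√p 2^{−p}) μ_**q** ‖ψ‖₁. The sum over tiles completes the proof. ∎

Only an upper bound on the Hessian was used. Caustics therefore have no effect on the accuracy.

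### 4.3. Moderate flights

Along each axis, (8) needs ψ̃ on three arithmetic progressions. One is K_P, and the other two are the parts of K_Q within δ of ±π. Each has O(N) points, by (S2) and Qδ ≤ N. Chirp-z transforms along successive axes therefore supply the spectrum for all tiles at once, in O(M log M) operations and O(M) memory.

The number F_q = P_q/λ is an integer. For k = 2πl/P_q and y = a + λn̄,

$$e^{iky}=e^{ika}\,e^{2\pi i\,l\bar n/F_q}.$$

To evaluate (8) at the pixels, multiply its coefficients by e^{i**k**·**a**} and add together those whose indices l_j agree modulo F_{q_j}. Then take one inverse FFT of size F_{q₁} × … × F_{q_d}. The box contains exactly one pixel for each entry of the result.

Let L_q be the number of points of K_{P_q} in the support of w_q. Each of the O(λ) inner windows has L_q + F_q = O(N/λ). Each of the two edge windows has L_q + F_q = O(N). The work for all tiles is thus of order

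$$\sum_{\mathbf q}\prod_j(L_{q_j}+F_{q_j})\,\log M=\Big[\sum_q(L_q+F_q)\Big]^d\log M=O(M\log M). \tag{10}$$

The O(N) one-dimensional window values are tabulated once, at O(p) operations each. Processing the tiles in sequence keeps the memory at O(M).

### 4.4. Long flights

Call a tile together with a pixel in its box a *hit*. Formula (9) has one term for each hit. We first evaluate one such term, and then find and count the hits.

**Evaluating one hit.** At the outset, use one padded FFT to tabulate the periodic function ψ̃ at spacing Δ = π/(2N). Other values are obtained by local interpolation, as in nonuniform FFTs [10]. Use Lagrange interpolation with p nodes on each side of the target in each direction.

For e^{−ikn} with |n| ≤ N/2, the interpolation remainder is at most

$$\frac{(N/2)^{2p}}{(2p)!}\,\Delta^{2p}(p!)^2=\frac{(\pi/4)^{2p}}{\binom{2p}{p}}\le2^{-p}.$$

The error in ψ̃ is therefore at most [(1+2^{−p})ᵈ − 1]‖ψ‖₁.

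For inner windows, L_q ≤ μ_qP_q + 1 ≤ 2μ_qP_q, because μ_q ≥ η_q/π and P_q ≥ 20p/η_q. For edge windows, L_q = μ_qP_q. Each box holds O(1) translates of **x**, so interpolation changes (9) by O(2^{−p})‖ψ‖₁ in total.

By (S3), each window contains O(p) sample points. Its support has length at most 2δ ≤ 2√(p/Q) < 2p/N. All its interpolation stencils together thus involve O(p) nodes. Interpolating one axis at a time costs O(p^{d+1}) operations, including O(p) for the Lagrange weights of each one-dimensional target. The sum (8) then costs O(pᵈ).

One hit therefore takes O(p^{d+1}) operations and O(pᵈ) = O(M) working memory.

**Finding the hits.** There may be far more than M tiles, so they cannot all be inspected.

Call an inner window *regular* if both its gaps equal δ. Regular windows share one length P. By (S3) and δ² ≥ p/(4Q), this length is O(Qδ).

Call all other windows, including the edge windows, *graded*. There are at most 2ν∗ + 4 of them, which is O(p) because ν∗ ≤ log₂Q. Their η_q take values 2^{−ν}δ ≥ p/(2Q), each O(1) times. Summing the geometric series given by (S3) yields

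$$\sum_{q\ \rm graded}\left(1+\frac{P_q}{\lambda}\right)=O(p+Q/\lambda)=O(N). \tag{11}$$

Divide the tiles into *families*. A family is specified by a set T of f directions in which the windows are regular, and by a fixed graded window in each other direction.

Within a family, form nested dyadic blocks of tiles. A block at level ℓ consists of up to 2^ℓ consecutive regular indices in each direction of T, where 0 ≤ ℓ ≤ ⌈log₂G⌉. There are O(p) levels, and level ℓ has at most (3G/2^ℓ)^f blocks.

Let **κ** be the knot vector of the first tile in a block. Say that the block *passes* if

$$\operatorname{dist}\big(\partial_j\Phi(\boldsymbol\kappa),\ a_j+\lambda\mathbb Z\big)\le b_\ell:=AQ\,2^\ell\delta+P/2\qquad\text{for all }j\in T. \tag{12}$$

By (2), the box centres within a block differ from ∇Φ(**κ**) by at most AQ2^ℓδ in each component. A block that fails (12) therefore contains no tile with a hit.

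Search each family depth first, subdividing only the blocks that pass. For each passing block at level zero, which is a single tile, list the pixels in its box. This finds every hit.

**Lemma 3.** Let Z_ℓ be the number of blocks of a family that pass at level ℓ, and let c > 0 be fixed. Then Z_ℓ = O(N^f) under any one of the following conditions:

- **(a)** λ ≤ pN/c.
- **(b)** The Hessian of Φ or of −Φ is at least cQ times the identity throughout B.
- **(c)** The offset **a** is uniformly distributed modulo λℤᵈ. In this case the bound is on the mean of Z_ℓ.

*Proof.* The case f = 0 is trivial. For f ≥ 1, note that b_ℓ = O(Q2^ℓδ) and 2^ℓδ ≤ 4π.

(a) Here G = O(√(Q/p)) = O(N), so there are only O(N^f) blocks.

(b) Two knot vectors of the family differ only in the directions T. Integrating the Hessian along the segment between them gives

$$|\nabla_T\Phi(\boldsymbol\kappa)-\nabla_T\Phi(\boldsymbol\kappa')|\ge cQ\,|\boldsymbol\kappa-\boldsymbol\kappa'| ,$$

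where ∇_T denotes the components of the gradient in T. Suppose two blocks satisfy (12) with the same point of the f-dimensional pixel lattice. Their first knots are then within O(b_ℓ/Q) = O(2^ℓδ) of each other. First knots form a grid of spacing 2^ℓδ, so each lattice point accounts for O(1) blocks.

By (2), all relevant lattice points lie in a cube of side 2πAQ + 2b_ℓ = O(Q). This cube contains O(N^f) of them.

(c) The left side of (12) involves only a_j, and the a_j are independent. A given block passes with probability at most (2b_ℓ/λ)^f = O((N2^ℓδ)^f). Multiply by the number of blocks and use Gδ = 2π. ∎

**Total effort.** The counts below are means in case (c).

Each passing block causes at most 2ᵈ further tests, so the search of one family costs O(pN^f). For a given T, there are O(p^{d−f}) = O(N^{d−f}) families. The whole search therefore costs O(Mp) operations, with a stack of depth O(p).

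The number of hits in one family is at most

$$Z_0\left(1+\frac P\lambda\right)^{f}\prod_{j\notin T}\left(1+\frac{P_{q_j}}\lambda\right).$$

Lemma 3 and the trivial bound Z₀ ≤ G^f give Z₀ ≤ min(G, CN)^f for a constant C. Since GP = O(Q),

$$\min(G,CN)\left(1+\frac P\lambda\right)\le CN+\frac{GP}{\lambda}=O(N).$$

Now sum over the graded windows using (11), and then over the 2ᵈ sets T. The result is O(Nᵈ) = O(M) hits. Evaluating them costs O(Mp^{d+1}), which also covers the search and the initial FFT.

### 4.5. The prescription

Choose p according to (3), and construct the windows and boxes of Sec. 4.1.

If λp ≤ N:

1. Calculate ψ̃ on the shared momentum grid of Sec. 4.3.
2. Evaluate (8) for each tile by one small inverse FFT.
3. Add the results to the pixels in the tile's box, with positions taken modulo Q.

If λp > N:

1. Calculate ψ̃ by an FFT padded to 4N points in each direction.
2. Find the hits using the test (12).
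3. For each hit, interpolate ψ̃, sum (8), and add the result to the pixel, with its position taken modulo Q.

Secs. 4.2–4.4 prove the following.

**Theorem.** Under the assumptions of Sec. 2.2, for every input and every offset, each returned value differs from (1) by

$$O(\sqrt p\,2^{-p})\,\|\psi\|_1. \tag{13}$$

The memory used is O(M). The number of operations is

- **O(M log M + Np)** if λ ≤ N/p;
- **O(Mp^{d+1})** if λ ≤ pN/c, or if the Hessian satisfies condition (b) of Lemma 3;
- **O(Mp^{d+1}) on average** over a uniform shift of **a** within one pixel cell, with no further condition on λ or Φ.

The root mean square of Ψ over the padded box is Q^{−d/2}‖ψ‖₂, and ‖ψ‖₁ ≤ N^{d/2}‖ψ‖₂. Hence p = O(log(Q/ε)) makes the error at every pixel smaller than ε times this typical amplitude. The restriction p ≤ N excludes only values of λ/ε that are exponentially large in N.

## 5. Examples

### 5.1. Free particles

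The setting of [1] allows a different size M_j, spacing Δx_j and magnification λ_j on each axis. In lattice units,

$$\Phi=\sum_j\tfrac12\tau_jk_j^2,\qquad \tau_j=\frac{\hbar t}{m\,\Delta x_j^2},\qquad Q_j=\lambda_jM_j .$$

Assume that the final box is comparable in size to the region the band can reach:

$$\tau_j/A\le Q_j\le A(M_j+\tau_j).$$

**Corollary.** Let M = ∏M_j, and let max(3, log₂Q_j) ≤ p ≤ M_j for every j. For every input and offset, the output of Deuar's prescription is obtained with error (13) in O(Mp + p² max M_j) operations. The storage is M + O(p max M_j) numbers. For d ≥ 2, the operation count is O(Mp).

*Proof.* The map (1) is a tensor product of one-dimensional maps, each satisfying (2) with ρ = 1. If λ_j ≤ 2A, condition (a) holds. Otherwise Q_j ≤ Q_j/2 + Aτ_j, so τ_j ≥ Q_j/(2A) and condition (b) holds. In both cases one may take c = 1/(2A).

Apply the one-dimensional prescription to each lattice line along axis j, overwriting the line. For a moderate flight, this costs O(M_j log M_j) = O(M_jp) per line.

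For a long flight, each of the O(M_j) hits is a fixed linear combination of O(p) entries of the padded FFT. Calculate these coefficients once, in O(M_jp²) operations, and store them. Each line then costs O(M_jp). There are M/M_j lines, which gives the stated counts. For d ≥ 2, we have p max M_j ≤ M.

The exact one-dimensional matrices have entries of modulus at most one. Applying (13) to unit vectors shows that the computed entries are in error by at most γ = O(√p 2^{−p}). The entries of the tensor product are then in error by at most (1+γ)ᵈ − 1 = O(γ). ∎

In particular, suppose d ≥ 2 and that the λ_j and 1/ε are bounded by a fixed power of M. The cost is then O(M log M), the order of a single FFT.

### 5.2. Non-paraxial light

Propagation between parallel planes a distance z apart has d = 2 and Φ = −z√(k₀² − **k**·**k**). Fix k₀ > π√2, so that the band contains no evanescent waves, and take Q comparable to N + z.

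Then (2) holds for small ρ, and the Hessian is at least z/k₀ times the identity. Condition (b) holds for z ≥ N, and condition (a) holds for z < N. The whole band is therefore propagated in O(Mp³) operations for every offset. At fixed N and k₀, the band retained in [3] instead shrinks as z^{−1/3}.

### 5.3. Atoms in a lattice band

For hopping on a triangular lattice, in lattice coordinates,

$$\Phi=-\tau\,[\cos k_1+\cos k_2+\cos(k_1-k_2)],$$

with τ proportional to the flight time. This phase is not separable. Its Hessian is degenerate along curves, which produce caustics in the image.

Condition (2) still holds when Q is comparable to N + τ. The image, including the caustics, costs O(M log M) for λ ≤ N/p and O(Mp³) for λ ≤ pN. For still longer flights, O(Mp³) is the mean cost over the offset.

## 6. Discussion

### 6.1. Efficiency

The table compares the methods for fixed d ≥ 2.

| Method | Dispersion | Operations | Accuracy |
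|---|---|---|---|
| Deuar [1] | any | O(λᵈM log M) | gives (1) exactly |
| Green's function [2] | quadratic | O(M^{1+1/d}) | depends on smoothness of the input |
| Compensated Fresnel [3,5] | Helmholtz | O(M log M) | band narrows with distance |
| Sec. 5.1 | quadratic | O(Mp) | (13), any input |
| Sec. 4.5, λ ≤ N/p | analytic | O(M log M) | (13), any input |
| Sec. 4.5, under (a), (b) or (c) | analytic | O(Mp^{d+1}) | (13), any input |

Writing the output takes M operations, so the new bounds are optimal up to logarithmic factors.

For a separable phase, Deuar's method could itself be applied one axis at a time. That reduces λᵈ to dλ, which still grows linearly with the flight time. For well-resolved free-particle data, chirp methods are already near-linear. In that case the gain here is the guarantee for arbitrary data, such as classical fields populated up to the lattice cutoff.

### 6.2. Relationship to other algorithms

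The sinc method of Cubillos and Jimenez [11] treats Fresnel and Helmholtz diffraction of band-limited data with an error independent of distance. Butterfly algorithms [12] are fast when the kernel is available as a smooth amplitude times a known phase factor. The present method needs no real-space kernel. This is why neither caustics nor the waves diffracted from the band edge require special functions.

Geometric refinement in momentum space has been used for Schrödinger propagation by Soffer and Stucchio [13] and by Kaye, Barnett and Greengard [14]. Here it is placed at the band edge, where it keeps the number of samples in each window at O(p).

### 6.3. Limitations

The results are operation counts and error bounds in exact arithmetic, and no implementation or timings are reported. The constants in (7) were chosen to keep the proof short. The lattice size at which the method becomes faster in practice remains to be determined.

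The target (1) retains the periodic padded box of [1]. Dispersion relations that are singular inside the band, such as the Bogoliubov spectrum at **k** = 0, are not covered.

When neither (a) nor (b) holds, a particular offset may be expensive. By Markov's inequality, at most a fraction 1/K of the offsets cost more than K times the mean. No claim is made that averaging over the offset is unavoidable.

### 6.4. Conclusions

The memory needed for a free flight image was already known to be independent of the flight time. The number of operations can be made independent of it too, up to logarithms. This holds for arbitrary lattice data and any analytic dispersion relation, with a sub-pixel shift of the final lattice used only for very long flights in bands without a definite Hessian.

## References

1. P. Deuar, A tractable prescription for large-scale free flight expansion of wavefunctions, Comput. Phys. Commun. 208 (2016) 92; arXiv:1602.03395.
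2. J.-F. Mennemann, S. Erne, I. Mazets, N. J. Mauser, The discrete Green's function method for wave packet expansion via the free Schrödinger equation, arXiv:2303.09464.
3. D. Kim, J. Shin, Differentiable high-fidelity vectorial propagator, arXiv:2608.20762.
4. A. H. Barnett, Efficient high-order accurate Fresnel diffraction via areal quadrature and the nonuniform FFT, arXiv:2010.05978.
5. R. Heintzmann, L. Loetgering, F. Wechsler, Scalable angular spectrum propagation, Optica 10 (2023) 1407.
6. D. Asoubar, S. Zhang, F. Wyrowski, M. Kuhn, Parabasal field decomposition and its application to non-paraxial propagation, Opt. Express 20 (2012) 23502.
7. K.-P. Ho, Subband equaliser for chromatic dispersion of optical fibre, Electron. Lett. 45 (2009) 1224.
8. E. Candès, L. Demanet, L. Ying, Fast computation of Fourier integral operators, SIAM J. Sci. Comput. 29 (2007) 2464; arXiv:math/0610051.
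9. L. R. Rabiner, R. W. Schafer, C. M. Rader, The chirp z-transform algorithm, IEEE Trans. Audio Electroacoust. 17 (1969) 86.
10. A. Dutt, V. Rokhlin, Fast Fourier transforms for nonequispaced data, SIAM J. Sci. Comput. 14 (1993) 1368; J. P. Boyd, A fast algorithm for Chebyshev, Fourier, and sinc interpolation onto an irregular grid, J. Comput. Phys. 103 (1992) 243.
11. M. Cubillos, E. Jimenez, Diffraction integral computation using sinc approximation, arXiv:2111.06951.
12. E. Candès, L. Demanet, L. Ying, A fast butterfly algorithm for the computation of Fourier integral operators, Multiscale Model. Simul. 7 (2009) 1727.
13. A. Soffer, C. Stucchio, Multiscale resolution of shortwave-longwave interaction, arXiv:0705.3501.
14. J. Kaye, A. Barnett, L. Greengard, A high-order integral equation-based solver for the time-dependent Schrödinger equation, arXiv:2001.06113.
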